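\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Pol}{\mathcal P}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\sc A short proof of Strichartz estimates on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bouclet's lossless Strichartz estimates near infinity on long range asymptotically hyperbolic manifolds. The endpoint is included and trapping is allowed. The argument takes place in physical space and consists of a heat parametrix in complex time and a Morawetz identity.
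\end{abstract}

\section{The results}

Consider a complete Riemannian manifold $(\M,G)$ of dimension $n\geq 2$, with Laplacian $\Delta\leq 0$ and volume density $dG$. A Strichartz estimate without loss bounds $e^{it\Delta}u_0$ in the space
$$ L^pL^q:=L^p([0,1];L^q(\M,dG)) $$
by the $L^2$ norm of $u_0$. The pair $(p,q)$ is taken admissible, that is
\begin{equation}\label{adm}
\frac2p+\frac nq=\frac n2,\qquad p\geq2,\qquad (p,q)\neq(2,\infty).
\end{equation}
In particular $2\leq q<\infty$. The pair with $p=2$, which occurs when $n\geq3$, is called the endpoint.

On $\Ra^n$ these estimates go back to Strichartz \cite{Str77}, and the endpoint is due to Keel and Tao \cite{KT}. On a general manifold, trapped geodesics may force a loss of derivatives \cite{BGT}. Bouclet and Tzvetkov \cite{BT} showed that, for long range perturbations of the flat metric, there is no loss outside a large ball. Bouclet \cite{Bou} then obtained the same conclusion for the following class.

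\begin{defi}[AH manifold]\label{defAH}
We call $(\M,G)$ asymptotically hyperbolic if there are a compact set $\mathcal K\subset\M$, a closed manifold $S$, a number $R_{\mathcal K}>0$ and a function $r\in C^\infty(\M,\Ra)$, tending to $+\infty$ at infinity, which is the first component of an isometry
$$ (\M\setminus\mathcal K,G)\longrightarrow\big((R_{\mathcal K},+\infty)\times S,\ dr^2+e^{2r}g(r)\big). $$
Here $g(r)$ is a smooth family of metrics on $S$ such that, for some metric $g$ and some $\tau>0$,
\begin{equation}\label{long}
\partial_r^k(g(r)-g)=O(r^{-\tau-k})\quad\text{in }C^\infty(S,T^*S\otimes T^*S),\qquad k\geq0 .
\end{equation}
\end{defi}

The purpose of this paper is to give a simple proof of the main theorem of \cite{Bou}.

\begin{theo}[Bouclet]\label{main}
Let $(\M,G)$ be asymptotically hyperbolic. One can find $\chi\in C_0^\infty(\M)$, equal to $1$ on any prescribed compact set, such that for every admissible pair $(p,q)$,
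$$ \|(1-\chi)e^{it\Delta}u_0\|_{L^pL^q}\lesssim\|u_0\|_{L^2},\qquad u_0\in C_0^\infty(\M). $$
\end{theo}

The proof in \cite{Bou} starts from a semiclassical functional calculus and a Littlewood-Paley inequality. It splits phase space into strongly outgoing, strongly incoming and intermediate areas, and treats them with an Isozaki-Kitada parametrix, a WKB parametrix, an Egorov theorem and stationary phase. We know of no other proof in this generality, and recent papers such as \cite{HSTZ,Zha} take the estimate from \cite{Bou}. Chen \cite{Che} obtains global in time estimates from a microlocal description of the spectral measure, but for conformally compact and non trapping manifolds.

None of these constructions is needed below. We deduce Theorem \ref{main} from a dispersion estimate with no cutoff at all, valid under the following condition on a manifold $\N$ of dimension $n\ge2$.

\medskip
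\noindent{\bf (H)} {\it $\N$ is complete and simply connected, its sectional curvatures are at most $-a^2$ for some $a>0$, and its curvature tensor is bounded together with each of its covariant derivatives.}

\begin{theo}\label{disp}
If $\N$ satisfies {\rm (H)}, then
$$ \|e^{it\Delta}\|_{L^1(\N)\to L^\infty(\N)}\lesssim|t|^{-n/2},\qquad 0<|t|\leq1 . $$
\end{theo}

On hyperbolic space this follows from the explicit kernel \cite{Ban,AP,IS}. Related estimates are proved in \cite{Che} for conformally compact metrics, and in \cite{Bec} for small integrable perturbations of constant curvature in dimension three. We are not aware of a reference for Theorem \ref{disp} itself.

\bigskip

Here is an informal account of the argument and of its sources. For Theorem \ref{disp} we use the heat parametrix of Minakshisundaram and Pleijel \cite{MP} at all distances $\rho$, as B\'erard \cite{Ber} did with the wave parametrix. Each derivative of $e^{i\rho^2/4t}$ costs a factor $\rho/t$, so the successive amplitudes have to gain $t/\rho$, and not merely $t$. They are averages along geodesics issued from a point. In negative curvature, moving the end of a long geodesic essentially moves only its last portion of unit length, so the \emph{gradient} of such an average gains $1/\rho$. The same contraction underlies the classical regularity theory of horospheres and stable manifolds. The only term of the transport equations which carries no derivative is the potential $V=\Theta^{1/2}\Delta\Theta^{-1/2}$, where $\Theta$ is the Jacobian of the exponential map. We remove it by exponentiating its average. This is a deterministic analogue of the Elworthy-Truman formula \cite{ET}, in which $V$ is integrated along a random bridge.

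To obtain Theorem \ref{main}, we continue each chart at infinity of $\M$ to a manifold satisfying (H), and control the cutoff errors by the smoothing effect \cite{Doi}. This scheme comes from Staffilani and Tataru \cite{ST}. It is used to glue manifolds in \cite{BGH}, and with a simply connected negatively curved background surface in \cite{HSTZ}. In its usual form it relies on the Christ-Kiselev lemma and therefore misses the endpoint (see the discussion in \cite{HTW}). We instead apply the Morawetz identity directly to the inhomogeneous equation, with a multiplier which is bounded on $L^q$. Mixed smoothing-Strichartz estimates of this kind are known on $\Ra^n$ \cite{IK,Tat}, and we claim no novelty for the principle. Trapping plays no role because the convex weight can be taken to vanish on a large compact set.

\medskip

Section \ref{strategy} lists the standard results we quote and derives Theorem \ref{main} from Theorem \ref{disp}. Section \ref{geod} contains the estimates along geodesics. The parametrix is built in Section \ref{param}, and Theorem \ref{disp} is proved in Section \ref{sectdisp}.

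\section{The strategy of the proof of Theorem \ref{main}}\label{strategy}

\subsection{The setup}

Let $\X$ be a complete Riemannian manifold. An AH manifold is complete, since $r$ is proper and has bounded gradient. We write $C_b^\infty$ for the tensor fields which are bounded together with each of their covariant derivatives. A dot denotes the complex bilinear extension of the metric, and $\scal{\cdot,\cdot}$ is the $L^2$ inner product, linear in its first argument. We set
$$ \Lambda=(1-\Delta)^{1/2},\qquad\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}. $$
The Laplacian is essentially self-adjoint on $C_0^\infty(\X)$ \cite{Str83}. Hence $C_0^\infty$ is dense in $H^2$, and $f\in H^{2k}$ as soon as the distributions $f,\Delta f,\dots,\Delta^kf$ belong to $L^2$.

Besides the Cartan-Hadamard and Hessian comparison theorems, we use three results from the literature. In all three, $\N$ satisfies (H).

\medskip
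\noindent{\bf Normal coordinates} \cite{Eic}. On balls of a fixed radius, the coefficients of the metric and of its inverse in normal coordinates are bounded in every $C^m$ norm, uniformly with respect to the center. By interior elliptic regularity on these balls, the elements of $H^{2n}$ are continuous and
\begin{equation}\label{sob}
\|f\|_{L^\infty}\lesssim\|f\|_{H^{2n}},\qquad\text{hence by duality}\qquad\|f\|_{H^{-2n}}\lesssim\|f\|_{L^1}.
\end{equation}

\noindent{\bf Sobolev spaces} \cite[7.2.2 and 7.4.5]{Tri}, see also \cite[Section 3.1]{GS}. There is a uniformly locally finite cover of $\N$ by balls of a fixed radius, with a subordinate partition of unity $(h_\alpha)$, such that for $s\in\Ra$ and $1<q<\infty$,
\begin{equation}\label{tri}
\|\Lambda^sf\|_{L^q}^q\approx\sum_\alpha\|h_\alpha f\|_{H^{s,q}(\Ra^n)}^q .
\end{equation}
On the right are the Euclidean Bessel potential norms in normal coordinates. In these coordinates the $h_\alpha$ and the transition maps are uniformly bounded in $C^\infty$.\footnote{In \cite{Tri} the operator $\lambda-\Delta$, for a suitable $\lambda>0$, takes the place of $1-\Delta$. The value of $\lambda$ is immaterial: for $0<\lambda'<\lambda$, all real powers of $1-(\lambda-\lambda')(\lambda-\Delta)^{-1}$ are bounded on $L^q$ by the binomial series, since $\|(\lambda-\Delta)^{-1}\|_{L^q\to L^q}\leq1/\lambda$.}

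\medskip
\noindent{\bf The Keel-Tao theorem} \cite[Theorem 1.2]{KT}, applied to ${\bf 1}_{[0,1]}(t)e^{it\Delta}$ and with time reversed. If the estimate of Theorem \ref{disp} holds and $(p,q)$ is admissible, then $v(t)=-\int_t^1e^{i(t-s)\Delta}F(s)\,ds$ satisfies
\begin{equation}\label{kt}
\|v\|_{L^\infty L^2}+\|v\|_{L^pL^q}\lesssim\|F\|_{L^{p'}L^{q'}} .
\end{equation}

\medskip

To a real vector field $Y\in C_b^\infty(\X)$ we associate the skew-symmetric operator
$$ Q_Y=2Y+\operatorname{div}Y . $$
For real functions $\kappa$ and $w$, direct computation gives
\begin{equation}\label{alg}
[\Delta,\kappa]=Q_{\nabla\kappa},\qquad Q_{w^2Y}=w\,Q_Y\,w .
\end{equation}

\begin{lemm}\label{QY}
i) $Q_Y$ is bounded from $H^{1/2}(\X)$ to $H^{-1/2}(\X)$. If an open set containing $\supp Y$ is identified isometrically with an open subset of a complete manifold $\X'$, and $\supp Y$ is closed in $\X'$, then $Q_Y$ is also bounded from $H^{1/2}(\X)$ to $H^{-1/2}(\X')$.

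\noindent ii) If $\X$ satisfies {\rm (H)}, then $\Lambda^{-1/2}Q_Y\Lambda^{-1/2}$ is bounded on $L^q(\X)$ for $1<q<\infty$.
\end{lemm}

\begin{proof}
i) In both cases $Q_Y$ maps $H^1$ to $L^2$ and, by skew-symmetry, $L^2$ to $H^{-1}$. We interpolate between these two bounds.

ii) In normal coordinates, $Q_Y$ is a first order operator whose coefficients are uniformly bounded in $C^\infty$. On $\Ra^n$ such operators map $H^{1/2,q}$ to $H^{-1/2,q}$, and we sum over the charts using (\ref{tri}).
\end{proof}

\subsection{Continuation of the charts at infinity}

Cover $S$ by finitely many coordinate patches $U_\iota$, which we view as open subsets of $\Ra^{n-1}_\theta$. Take a partition of unity $\sum\zeta_\iota=1$ with $\zeta_\iota\in C_0^\infty(U_\iota;[0,1])$, and functions $\beta_\iota\in C_0^\infty(U_\iota;[0,1])$ equal to $1$ on an open neighborhood $U'_\iota$ of $\supp\zeta_\iota$. Fix $\eta\in C^\infty(\Ra;[0,1])$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

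Let $R>2R_{\mathcal K}$ be so large that $r<R$ on $\mathcal K$. Denoting by $\delta$ the Euclidean metric of $\Ra^{n-1}$, we define $\N_\iota$ to be $\Ra_r\times\Ra^{n-1}_\theta$ with the metric
$$ dr^2+e^{2r}\tilde g,\qquad\tilde g=\delta+\eta(2r/R-1)\,\beta_\iota(\theta)\,\big(g(r)-\delta\big). $$
The set $\mathcal U_\iota=(R,\infty)\times U'_\iota$ is open in both $\M$ and $\N_\iota$, and the two metrics agree on it. We write $G$ for either of them. On $\M$ and on $\N_\iota$ we consider the functions $\phi=\phi(r)$, $w$ and $\kappa_\iota$ given by
$$ \phi''(r)=\eta(r-R)e^{-r},\qquad\phi=0\ \text{ for } r\leq R, $$
$$ w=\tfrac12\eta(r-R-2)e^{-r/2},\qquad\kappa_\iota=\eta(r-R-3)\zeta_\iota(\theta). $$
The support of $\kappa_\iota$ lies in $\mathcal U_\iota$ and is closed in both manifolds.

\begin{prop}\label{model}
If $R$ is large enough, each $\N_\iota$ satisfies {\rm (H)}. Moreover, on $\M$ and on $\N_\iota$,
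\begin{equation}\label{convex}
\nabla\phi\in C_b^\infty,\qquad w\in C_b^\infty,\qquad\nabla^2\phi\geq w^2G,
\end{equation}
and
\begin{equation}\label{kappa}
\nabla\kappa_\iota=w^2Y_\iota,\qquad\text{where }\ Y_\iota:=4e^r\nabla\kappa_\iota\in C_b^\infty .
\end{equation}
\end{prop}

\begin{proof}
The metric $\tilde g$ is a convex combination of $\delta$ and $g(r)$, and it equals $\delta$ for $r\leq R/2$. By (\ref{long}) we thus have on $\Ra^n$, with constants independent of $R$ large,
\begin{equation}\label{slow}
C^{-1}\delta\leq\tilde g\leq C\delta,\qquad e^{-|\alpha|r}|\partial_r^k\partial_\theta^\alpha\tilde g|\leq C_{k\alpha}R^{-1}\quad\text{if }k+|\alpha|\geq1 .
\end{equation}
By the first bound, $G$ is comparable to the hyperbolic metric $dr^2+e^{2r}\delta$, so $\N_\iota$ is complete. Around any point $(r_0,\theta_0)$, use the coordinates
$$ s=r-r_0,\qquad\vartheta=e^{r_0}(\theta-\theta_0),\qquad|s|+|\vartheta|<1 . $$
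By (\ref{slow}), in these coordinates $G$ differs by $O(R^{-1})$, in each $C^m$ norm, from the metric $ds^2+e^{2s}\tilde g_{jk}(r_0,\theta_0)d\vartheta^jd\vartheta^k$. The latter has curvature $-1$ and stays in a compact family. Hence the curvature tensor of $\N_\iota$ is in $C_b^\infty$ and the sectional curvatures are $-1+O(R^{-1})$. This proves (H). For $R$ large we also have
$$ \nabla^2r=e^{2r}\big(\tilde g+\tfrac12\partial_r\tilde g\big)\geq\tfrac12(G-dr^2). $$

We now fix $R$. In the coordinates $(s,\vartheta)$, the function $w$ and the forms $d\phi=\phi'(r)ds$ and
$$ e^rd\kappa_\iota=e^r\eta'(r-R-3)\,\zeta_\iota\,ds+e^s\eta(r-R-3)\,(\partial_{\theta_j}\zeta_\iota)\,d\vartheta^j $$
are bounded in $C^\infty$, uniformly in $(r_0,\theta_0)$. So they belong to $C_b^\infty$. Since $w^2=e^{-r}/4$ on $\supp\kappa_\iota$, we get (\ref{kappa}). Next,
$$ \nabla^2\phi=\phi''dr^2+\phi'\nabla^2r\geq\phi''dr^2+\tfrac12\phi'(G-dr^2)\geq0 . $$
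Where $w\neq0$ we have $r\geq R+2$, so that $\phi''=e^{-r}$ and $\phi'\geq\int_{r-1}^re^{-s}ds\geq e^{-r}$. This gives (\ref{convex}) on $\N_\iota$.

The statements on $\M$ follow, because the $\mathcal U_\iota$ cover $\{r>R\}$ and all three functions vanish to infinite order on $\{r\leq R\}$.
\end{proof}

\subsection{The smoothing effect}

\begin{prop}\label{smooth}
Let $\phi$ and $w$ be real functions satisfying (\ref{convex}) on a complete manifold, and set $B=\Lambda^{-1/2}Q_{\nabla\phi}\Lambda^{-1/2}$. If $v\in C([0,1];H^2)\cap C^1([0,1];L^2)$ and $\partial_tv=i\Delta v+F$, then
$$ \|wv\|_{L^2H^{1/2}}^2\lesssim\|v\|_{L^\infty L^2}^2+\int_0^1|\scal{Bv,F}|\,dt . $$
\end{prop}

\begin{proof}
Write $Q=Q_{\nabla\phi}$. For $f\in C_0^\infty$ we have the Morawetz identity
\begin{align*}
-2\re\scal{Qf,\Delta f}&=\int\Big(4\nabla^2\phi(\nabla f,\nabla\bar f)+2\operatorname{div}\big(|\nabla f|^2\nabla\phi\big)+\nabla\Delta\phi\cdot\nabla|f|^2\Big)dG\\
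&=\int\Big(4\nabla^2\phi(\nabla f,\nabla\bar f)-(\Delta^2\phi)|f|^2\Big)dG .
\end{align*}
By (\ref{convex}) and density, it follows that
$$ -2\re\scal{Qf,\Delta f}\geq4\|w\nabla f\|_{L^2}^2-C\|f\|_{L^2}^2,\qquad f\in H^2 . $$
Take $f=\Lambda^{-1/2}v$. By Lemma \ref{QY}, $iB$ is bounded and self-adjoint on $L^2$, so
$$ \frac d{dt}\scal{iBv,v}=2\re\scal{Qf,\Delta f}+2\re\scal{iBv,F}. $$
Integration over $[0,1]$ yields
\begin{equation}\label{mor}
\|w\nabla f\|_{L^2L^2}^2\lesssim\|v\|_{L^\infty L^2}^2+\int_0^1|\scal{Bv,F}|\,dt .
\end{equation}

It remains to commute $w$ with $\Lambda^{-1/2}=c\int_0^\infty\lambda^{-1/4}(\lambda+\Lambda^2)^{-1}d\lambda$. We have
$$ [(\lambda+\Lambda^2)^{-1},w]=(\lambda+\Lambda^2)^{-1}Q_{\nabla w}(\lambda+\Lambda^2)^{-1},\qquad\|(\lambda+\Lambda^2)^{-1}\|_{L^2\to H^1}\leq(1+\lambda)^{-1/2}. $$
Hence $\|[\Lambda^{-1/2},w]\|_{L^2\to H^1}\lesssim\int_0^\infty\lambda^{-1/4}(1+\lambda)^{-1}d\lambda<\infty$, and
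$$ \|wv\|_{H^{1/2}}=\|\Lambda^{-1/2}wv\|_{H^1}\lesssim\|wf\|_{H^1}+\|v\|_{L^2}\lesssim\|w\nabla f\|_{L^2}+\|v\|_{L^2}. $$
Together with (\ref{mor}), this proves the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We assume Theorem \ref{disp}, whose proof is independent of what follows. Fix $R$ as in Proposition \ref{model}, with $r\leq R$ on the prescribed compact set, and let $\chi=1-\eta(r-R-3)$. Then $\chi\in C_0^\infty(\M)$ and $1-\chi=\sum_\iota\kappa_\iota$. We fix $\iota$ and drop it from the notation.

Let $u=e^{it\Delta}u_0$ on $\M$, and regard $\kappa u$ as a function on $\N$. By duality, it suffices to show that
\begin{equation}\label{goal}
\Big|\int_0^1\scal{\kappa u,F}\,dt\Big|\lesssim\|u_0\|_{L^2}\|F\|_{L^{p'}L^{q'}},\qquad F\in C_0^\infty((0,1)\times\N).
\end{equation}
Let $v$ solve $\partial_tv=i\Delta v+F$ on $\N$, with $v(1)=0$. It satisfies (\ref{kt}). Proposition \ref{smooth} on $\M$, with no source term, gives
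\begin{equation}\label{su}
\|wu\|_{L^2H^{1/2}(\M)}\lesssim\|u_0\|_{L^2}.
\end{equation}
On $\N$ the operator $B$ is bounded on $L^q$, by Lemma \ref{QY}. The same proposition and (\ref{kt}) therefore give
\begin{equation}\label{sv}
\|wv\|_{L^2H^{1/2}(\N)}^2\lesssim\|v\|_{L^\infty L^2}^2+\|v\|_{L^pL^q}\|F\|_{L^{p'}L^{q'}}\lesssim\|F\|_{L^{p'}L^{q'}}^2 .
\end{equation}
Now $\kappa u(t)\in H^2(\N)$, and $[\Delta,\kappa]=wQ_Yw$ by (\ref{alg}) and (\ref{kappa}). Thus
$$ \frac d{dt}\scal{\kappa u,v}=\scal{\kappa u,F}-i\scal{Q_Y(wu),wv}. $$
Integrating over $[0,1]$ and using Lemma \ref{QY} i), we obtain
$$ \Big|\int_0^1\scal{\kappa u,F}\,dt\Big|\lesssim\|u_0\|_{L^2}\|v(0)\|_{L^2}+\|wu\|_{L^2H^{1/2}(\M)}\|wv\|_{L^2H^{1/2}(\N)} . $$
By (\ref{kt}), (\ref{su}) and (\ref{sv}), this proves (\ref{goal}) for every admissible pair, the endpoint included. \qed

\section{Estimates along geodesics}\label{geod}

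From now on $\N$ is any manifold satisfying (H). We fix $y\in\N$ and identify $\N$ with $\Ra^n_x$ through normal coordinates centered at $y$. \emph{All constants are independent of $y$.} We set
$$ \rho=|x|=d(y,x),\qquad T=\nabla\rho,\qquad A=\nabla T,\qquad dG=\Theta(x)dx,\qquad\Omega=\{\rho\geq1\}. $$
The following facts are classical, see for instance \cite{Pet}. We have $\rho T=\sum x^j\partial_j$ and $\nabla_TT=0$. The endomorphism $A$ is symmetric and $AT=0$. If the sectional curvatures lie in $[-b^2,-a^2]$, the Hessian comparison theorem states that
\begin{equation}\label{hess}
a\coth(a\rho)\leq A\leq b\coth(b\rho)\qquad\text{on }T^\perp .
\end{equation}
Finally,
\begin{equation}\label{theta}
\Delta\rho=\frac{n-1}\rho+T\log\Theta,\qquad\Theta\geq\Theta(0)=1 .
\end{equation}

Let $\scal\rho=(1+\rho^2)^{1/2}$. For $\mu\in\Ra$, we say that a smooth tensor field $Z$ belongs to $\B^\mu$ if
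$$ |\nabla^mZ|\leq C_m\scal\rho^\mu\qquad\text{for all }m\geq0 . $$
We write $Z\in\B^\mu(\Omega)$ if these bounds hold on $\Omega$. On $\{\rho\leq2\}$ they are equivalent to bounds on the ordinary derivatives in $x$. In this section all tensors are real.

\subsection{A general result}

For a covariant tensor $Z$ of order $m\geq1$, define
$$ (\A Z)(X_1,\dots,X_m)=\sum_{j=1}^mZ(X_1,\dots,AX_j,\dots,X_m). $$
Strict negativity of the curvature is used only in the next lemma.

\begin{lemm}\label{damp}
Assume that $|Z|\lesssim1$ on $\{\rho=1\}$ and that
$$ |(\nabla_T+\A)Z|+|Z(T,\dots,T)|\lesssim\rho^\mu\qquad\text{on }\Omega . $$
Then $|Z|\lesssim\rho^\mu$ on $\Omega$.
\end{lemm}

\begin{proof}
At a given point, take an orthonormal eigenbasis of $A$ containing $T$. By (\ref{hess}), $\A$ multiplies each component of $Z$ by a number $\geq a$, except for $Z(T,\dots,T)$, which it annihilates. Hence $\A Z\cdot Z\geq a|Z|^2-a|Z(T,\dots,T)|^2$, and
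$$ T|Z|^2=2\nabla_TZ\cdot Z\leq-2a|Z|^2+C\rho^{2\mu}+C\rho^\mu|Z|\leq-a|Z|^2+C'\rho^{2\mu}. $$
Integration along rays gives $|Z|^2\lesssim e^{-a\rho}+\int_1^\rho e^{-a(\rho-s)}s^{2\mu}ds\lesssim\rho^{2\mu}$.
\end{proof}

\begin{prop}\label{radial}
i) We have $\nabla\rho\in\B^0(\Omega)$.

\noindent ii) Let $f$ be a smooth function on $\Omega$ such that $|\nabla^mf|\leq C_m$ on $\{\rho=1\}$ for all $m\geq1$. If $Tf\in\B^\mu(\Omega)$, then $\nabla f\in\B^\mu(\Omega)$.
\end{prop}

\begin{proof}
We expand $\nabla^m(Tf)=\nabla^m(\nabla\rho\cdot\nabla f)$ by the Leibniz rule and sort the terms by the number $l$ of derivatives falling on $\nabla\rho$. Up to the order of the derivatives of $f$, the term with $l=0$ is $\nabla_T\nabla^mf$, and the terms with $l=1$ add up to $\A\nabla^mf$. By the Ricci identities and (H), permuting the indices of $\nabla^kf$ produces an error $O(\sum_{1\leq j\leq k-2}|\nabla^jf|)$. Since $T$ and $A$ are bounded on $\Omega$, we obtain there
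\begin{equation}\label{leib}
\nabla^m(Tf)=(\nabla_T+\A)\nabla^mf+\sum_{l=2}^m\nabla^{l+1}\rho*\nabla^{m+1-l}f+O\Big(\sum_{j=1}^{m-1}|\nabla^jf|\Big),
\end{equation}
where $*$ denotes a universal linear combination of contractions. As $\nabla_TT=0$, we also have
\begin{equation}\label{allT}
\nabla^mf(T,\dots,T)=T^mf=\nabla^{m-1}(Tf)(T,\dots,T).
\end{equation}

i) We know that $\nabla\rho$ and $\nabla^2\rho$ are bounded on $\Omega$. Let $m\geq3$, and assume that $\nabla^j\rho$ is bounded for $1\leq j<m$. Take $f=\rho$, so that $Tf=1$. By symmetry, the terms $l=m$ and $l=m-1$ of the Leibniz expansion repeat the terms $l=0$ and $l=1$. The remaining terms involve only $\nabla^j\rho$ with $1\le j<m$. Thus (\ref{leib}) becomes
$$ 0=2(\nabla_T+\A)\nabla^m\rho+O(1). $$
Moreover $\nabla^m\rho(T,\dots,T)=0$, and $\nabla^m\rho$ is bounded on $\{\rho=1\}$ since $\rho=|x|$. Lemma \ref{damp} shows that $\nabla^m\rho$ is bounded on $\Omega$.

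ii) Let $m\geq1$, and assume that $|\nabla^jf|\lesssim\rho^\mu$ for $1\leq j<m$. By i), (\ref{leib}) and (\ref{allT}), the tensor $Z=\nabla^mf$ satisfies the assumptions of Lemma \ref{damp}. Hence $|\nabla^mf|\lesssim\rho^\mu$.
\end{proof}

By i) and (\ref{theta}), $T\log\Theta\in\B^0(\Omega)$. Applying ii), and using the bounds on the metric in $\{\rho\leq2\}$, we find
\begin{equation}\label{geom}
\nabla\log\Theta\in\B^0,\qquad\nabla(\rho^2)\in\B^1 .
\end{equation}

\subsection{The transport equations}

For an integer $j\geq0$ and a smooth function $f$, the average
$$ I_jf(x)=\int_0^1s^jf(sx)\,ds $$
is smooth and solves
\begin{equation}\label{transport}
(\rho T+j+1)I_jf=f .
\end{equation}

\begin{prop}\label{average}
If $0\leq k\leq j$ and $f\in\B^{-k}$, then $I_jf\in\B^{-k}$ and $\nabla I_jf\in\B^{-k-1}$.
\end{prop}

\begin{proof}
On $\{\rho\leq2\}$ it suffices to differentiate under the integral sign. Since $\scal{s\rho}\geq s\scal\rho$ and $j\geq k$, we have $|I_jf|\lesssim\scal\rho^{-k}$ everywhere. On $\Omega$, put $h=\rho^{j+1}I_jf$. By (\ref{transport}), $Th=\rho^jf\in\B^{j-k}(\Omega)$. Proposition \ref{radial} gives $\nabla h\in\B^{j-k}(\Omega)$, and hence $h\in\B^{j-k+1}(\Omega)$. Therefore
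$$ \nabla I_jf=\rho^{-j-1}\nabla h-(j+1)\rho^{-j-2}h\,\nabla\rho $$
belongs to $\B^{-k-1}(\Omega)$.
\end{proof}

\section{A Minakshisundaram-Pleijel type parametrix}\label{param}

We work with a complex time $z$ in the half disc
$$ D=\{z\in\mathbb C\ |\ \re z>0,\ |z|\leq1\}. $$
Define
$$ \ell=-\tfrac12\log\Theta,\qquad V=\Delta\ell+|\nabla\ell|^2,\qquad W=I_0V . $$
By (\ref{geom}) and Proposition \ref{average},
\begin{equation}\label{W}
\nabla\ell,\ V,\ W\in\B^0,\qquad\nabla W\in\B^{-1}.
\end{equation}
For $k\geq0$, let $\Pol^k$ be the set of polynomials $\sum_{j\geq k}z^jf_j$ whose coefficients are functions (or tensors) in $\B^{-k}$ and whose degree is bounded independently of $y$. For $z\in D$, an element of $\Pol^k$ is $O(|z|^k\scal\rho^{-k})$, and so is each of its covariant derivatives.

\begin{prop}\label{parametrix}
There exists $c\in\Pol^0$, with $c|_{z=0}=1$, such that the function
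$$ E(z,x)=(4\pi z)^{-n/2}e^{-\rho^2/4z}\,\Theta^{-1/2}e^{zW}c(z,x) $$
satisfies, uniformly for $z\in D$,
\begin{equation}\label{Ebounds}
\|E(z)\|_{L^\infty}\lesssim|z|^{-n/2},\qquad\|(\partial_z-\Delta)E(z)\|_{H^{2n}}\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
Write $E=E_0e^\psi c$, with $E_0=(4\pi z)^{-n/2}e^{-\rho^2/4z}$ and $\psi=\ell+zW$. Since $\re(1/z)>0$ and $W$ is bounded,
\begin{equation}\label{size}
|E_0e^\psi|\lesssim|z|^{-n/2}\Theta^{-1/2}.
\end{equation}
As $\Theta\geq1$, the first bound in (\ref{Ebounds}) holds for any $c\in\Pol^0$.

\medskip
\noindent{\bf The equation for $c$.} Let $\mathcal T=\partial_z+z^{-1}\rho T$. By (\ref{theta}), for any amplitude $h$,
$$ (\partial_z-\Delta)(E_0h)=E_0\big(\mathcal Th-z^{-1}\rho(T\ell)h-\Delta h\big). $$
We take $h=e^\psi c$. By (\ref{transport}), $\mathcal T\psi-z^{-1}\rho T\ell=W+\rho TW=V$. On the other hand,
$$ \Delta\psi+\nabla\psi\cdot\nabla\psi=V+\sigma,\qquad\sigma:=z(\Delta W+2\nabla\ell\cdot\nabla W)+z^2|\nabla W|^2 . $$
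The two occurrences of $V$ cancel, leaving
\begin{equation}\label{conj}
(\partial_z-\Delta)E=E_0e^\psi(\mathcal T-L)c,\qquad L=\Delta+2\nabla\psi\cdot\nabla+\sigma .
\end{equation}
By (\ref{W}), $\nabla\psi\in\Pol^0$ and $\sigma\in\Pol^1$. Consequently,
\begin{equation}\label{gain}
f\in\Pol^k\ \text{ and }\ \nabla f\in\Pol^{k+1}\qquad\Longrightarrow\qquad Lf\in\Pol^{k+1}.
\end{equation}

\noindent{\bf Construction of $c$.} Starting from $c_0=1$, we construct $c_k\in\Pol^k$ with $\nabla c_k\in\Pol^{k+1}$. Given $c_{k-1}$, we can write $Lc_{k-1}=\sum_{j\geq k}z^jf_j$ with $f_j\in\B^{-k}$, by (\ref{gain}). We set
$$ c_k=\sum_{j\geq k}z^{j+1}I_jf_j . $$
Proposition \ref{average} shows that $c_k\in\Pol^k$ and $\nabla c_k\in\Pol^{k+1}$, and (\ref{transport}) shows that $\mathcal Tc_k=Lc_{k-1}$. The sum $c=c_0+\dots+c_{3n-1}$ equals $1$ at $z=0$ and satisfies
$$ (\mathcal T-L)c=-Lc_{3n-1}\in\Pol^{3n}. $$

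\noindent{\bf The remainder.} By (\ref{geom}) and (\ref{W}), the gradient of $-\rho^2/4z+\psi$ is $O(\scal\rho/|z|)$, together with each of its covariant derivatives. So each derivative of $E_0e^\psi$ costs at most a factor $\scal\rho/|z|$. By (\ref{size}) and (\ref{conj}), for $0\leq m\leq2n$,
$$ |\nabla^m(\partial_z-\Delta)E|\lesssim|z|^{-n/2}\,\Theta^{-1/2}\Big(\frac{|z|}{\scal\rho}\Big)^{3n-m}\leq\Theta^{-1/2}\scal\rho^{-n}. $$
The squared $L^2(dG)$ norm of the right hand side is $\int_{\Ra^n}(1+|x|^2)^{-n}dx<\infty$. Thus $\Delta^j(\partial_z-\Delta)E$ is bounded in $L^2$ for $0\leq j\leq n$, which is the second bound in (\ref{Ebounds}).
\end{proof}

\noindent{\bf Remark.} On $\mathbb H^3$ one has $\Theta^{-1/2}=\rho/\sinh\rho$ and $V=W=-1$. Then $c=1$, and $E$ is the exact heat kernel.

\section{Dispersion estimates}\label{sectdisp}

\noindent{\bf Proof of Theorem \ref{disp}.} Fix $f\in C_0^\infty(\N)$, $y\in\N$ and $z\in D$. The map $s\mapsto f_s:=e^{(1-s)z\Delta}f$ is smooth from $[0,1]$ to every $H^m$. We consider
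$$ J(s)=\int_\N E(sz,x)f_s(x)\,dG,\qquad0<s\leq1 . $$
For $s$ in a compact subset of $(0,1]$, the function $E(sz)$ and its derivatives are $O(\Theta^{-1/2}e^{-\varepsilon\rho^2})$ for some $\varepsilon>0$. These bounds depend on $z$, but we only use them to see that $s\mapsto E(sz)$ is smooth with values in $H^2$. We may thus differentiate $J$ and use the symmetry of $\Delta$ to get
$$ J'(s)=z\int_\N\big((\partial_z-\Delta)E\big)(sz,x)\,f_s(x)\,dG . $$
The operator $e^{(1-s)z\Delta}$ is a contraction on $H^{-2n}$. By (\ref{Ebounds}) and (\ref{sob}), we obtain, uniformly in $y$ and $z$,
\begin{equation}\label{J}
|J'(s)|\lesssim\|f\|_{H^{-2n}}\lesssim\|f\|_{L^1},\qquad|J(1)|\lesssim|z|^{-n/2}\|f\|_{L^1}.
\end{equation}

To find the limit of $J$ at $0$, we rescale the normal coordinates:
$$ J(s)=(4\pi z)^{-n/2}\int_{\Ra^n}e^{-|x|^2/4z}\,h_s(\sqrt s\,x)\,dx,\qquad h_s=\Theta^{1/2}e^{szW}c(sz)f_s . $$
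By (\ref{sob}) and (\ref{geom}), the function $h_s(x)$ is continuous on $[0,1]\times\Ra^n$ and is $O(e^{C|x|})$. Dominated convergence gives
$$ \lim_{s\to0}J(s)=h_0(0)=(e^{z\Delta}f)(y). $$
Since $y$ is arbitrary, (\ref{J}) now shows that
$$ \|e^{z\Delta}f\|_{L^\infty}\leq C|z|^{-n/2}\|f\|_{L^1},\qquad z\in D, $$
with $C$ independent of $z$ and $f$.

Finally, let $0<|t|\leq1$ and let $z\to it$ within $D$. Then $e^{z\Delta}f\to e^{it\Delta}f$ in $L^2$, hence almost everywhere along a sequence, and the bound passes to the limit. This proves Theorem \ref{disp}, and completes the proof of Theorem \ref{main}. \qed

\end{document}
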